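\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Var}{Var}

\title[The last roots under repeated differentiation]{A phase transition for the last roots of random polynomials under repeated differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C15; Secondary 60B10, 60F05, 31A05}

\begin{document}

\begin{abstract}
A polynomial with $n$ independent, identically distributed complex roots is differentiated until only $m=o(n)$ roots remain. We find the limiting distribution of these roots. For a bounded rotationally invariant root law there is a phase transition at $m\asymp\sqrt n$. Above it, the radial law of Hoskins and Kabluchko holds. At the transition, the limit is a random measure whose free cumulants are independent Gaussian variables. Below it, the roots collapse onto a random segment and follow the semicircle law. We identify the phases, with an explicit threshold and a variational formula for the limit, for all rotationally invariant laws with regularly varying upper quantiles and for large classes of laws without symmetry. In the rotationally invariant case we also treat fixed $m$. This settles, for these laws, the endpoint regime left open by O'Rourke.
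\end{abstract}

\maketitle

\section{Introduction}

Each differentiation removes one root of a polynomial and moves the others. A good deal is now known about this process while a positive fraction of the roots remains. This paper is about its final stage.

Let $X_1,X_2,\ldots$ be independent and identically distributed (i.i.d.) complex random variables with law $\mu_0$, where $\E\log(1+|X_1|)<\infty$, and put
\[ p_n(z)=\prod_{j=1}^n(z-X_j),\qquad \overline X_n=\frac1n\sum_{j=1}^nX_j. \]
For $1\le m_n<n$ we set $k_n=n-m_n$ and write $W_{n,1},\ldots,W_{n,m_n}$ for the roots of $p_n^{(k_n)}$. Their mean is $\overline X_n$. Let $Q_0(u)=\inf\{r\geq 0:\Prob(|X_1|\le r)\ge u\}$.

Suppose that $\mu_0$ is rotationally invariant and $k_n/n\to t\in(0,1)$. O'Rourke \cite{OR} and, under a stronger moment condition, Jalowy \cite{Jal} proved the conjecture of Hoskins and Kabluchko \cite{HK} that the empirical measure of the $W_{n,j}$ converges to the rotationally invariant law with radial quantile function
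\begin{equation}\label{eq:HK}
 Q_t(u)=Q_0(t+(1-t)u)\frac{(1-t)u}{t+(1-t)u}.
\end{equation}
The endpoint $t=1$ is left open in \cite{OR}, both for growing and for fixed $m_n$. One might guess that \eqref{eq:HK}, with $t=k_n/n$ and after rescaling, stays correct whenever $m_n\to\infty$. We show that this is false. For roots uniform in a disk it is correct exactly when $m_n/\sqrt n\to\infty$. With fewer roots, the limit is random and loses its rotational symmetry.

The last roots are governed by the behavior near $u=0$ of
\[ \Lambda(u)=\E\log|1-uX_1|. \]
The next definition plays the role of a domain of attraction. A measurable function $b$, positive near $0$, is \emph{regularly varying with exponent $-1/\alpha$} if $b(xs)/b(s)\to x^{-1/\alpha}$ as $s\downarrow0$ for each $x>0$. We allow $\alpha=\infty$.

\begin{definition}
The law $\mu_0$ has \emph{index} $\alpha\in(0,\infty)$ if, for some such $b$,
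\begin{equation}\label{eq:index}
 s^{-1}\Lambda(v/b(s))\longrightarrow\Lambda_*(v)\quad\text{in }\Lloc(\Omega)\text{ as }s\downarrow0,
\end{equation}
where $\Omega=\C$ and $\Lambda_*$ is positively homogeneous of degree $\alpha$, is $C^2$ away from the origin, and has finitely many zeros on the unit circle. It has index $\alpha=\infty$ if it is rotationally invariant and $b(s)=Q_0(1-s)$ is regularly varying with exponent $0$. In that case we let $\Omega$ be the open unit disk $\D$ and put $\Lambda_*=0$.
\end{definition}

\begin{proposition}\label{prop:examples}
The following laws have index $\alpha$ and satisfy \eqref{eq:index}.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item Rotationally invariant laws for which $b(s)=Q_0(1-s)$ is regularly varying with exponent $-1/\alpha$, $0<\alpha\le\infty$. If $\alpha<\infty$, then $\Lambda_*(v)=|v|^\alpha/\alpha$.
\item Laws with $\E|X_1|^d<\infty$ and $\E X_1=\dots=\E X_1^{d-1}=0\ne\E X_1^d$ for an integer $d\ge2$. Here $\alpha=d$, $b(s)=s^{-1/d}$ and $\Lambda_*(v)=-\Re(v^d\,\E X_1^d)/d$.
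\item Laws for which $\Prob(|X_1|>r)$ is regularly varying at infinity with non-integer exponent $-\alpha$, the law of $X_1/|X_1|$ given $|X_1|>r$ converges to a law with a positive continuous density, and $\E X_1^\ell=0$ for all integers $1\le\ell<\alpha$.
\end{enumerate}
\end{proposition}

Class (E1) contains every bounded rotationally invariant law other than $\delta_0$, as well as Gaussian, exponential and power tails. By \cite[Theorem 1.4.1]{BGT}, its hypothesis is necessary for the laws \eqref{eq:HK} themselves to have a non-degenerate scaling limit as $t\uparrow1$. Classes (E2) and (E3) require no symmetry.

Put $c_n=\overline X_n$ if $\alpha>1$ and $c_n=0$ if $\alpha\le1$. Define
\begin{equation}\label{eq:theta}
 b_n=b(m_n/n),\qquad \theta_n=\frac{\sqrt{n\,\E\min(|X_1|,b_n)^4}}{m_nb_n^2},\qquad Z_{n,j}=\frac{n}{m_nb_n}(W_{n,j}-c_n).
\end{equation}
Throughout, $g,g_2,g_3,\ldots$ are independent standard complex Gaussian variables. Our first theorem says that $\theta_n$ decides the phase. Spaces of measures carry the weak topology.

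\begin{theorem}\label{thm:main}
Let $\mu_0$ have index $\alpha\in(0,\infty]$. Suppose that $m_n\to\infty$, $m_n/n\to0$ and $\theta_n\to\theta\in[0,\infty]$. Let $\nu_n$ be the empirical measure of $Z_{n,1},\ldots,Z_{n,m_n}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\theta=0$, then $\nu_n$ converges in probability to a deterministic probability measure $\nu$. This is always the case when $\alpha<4$.
\item If $0<\theta<\infty$, then $\nu_n$ converges in distribution to a random probability measure $\nu$. The distribution of $\nu$, on the space of measures, has no atoms. Almost surely $\nu$ is not rotationally invariant.
\item If $\theta=\infty$, then the empirical measure of the points $\theta_n^{-1/2}Z_{n,j}$ converges in distribution to the semicircle law on the random segment $[-2\sqrt g,2\sqrt g]\subset\C$.
\end{enumerate}
\end{theorem}

To describe $\nu$, we introduce the Gaussian analytic function
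\[ G(v)=-\theta\sum_{\ell\ge2}\sigma_\ell\, g_\ell\frac{v^\ell}{\ell},\qquad v\in\Omega. \]
If $b_n\to\infty$, we take $\sigma_2=1$ and $\sigma_\ell=0$ for $\ell\ge3$. Otherwise $\mu_0$ is bounded and rotationally invariant, $b_n$ tends to the essential supremum $b_\infty$ of $|X_1|$, and we take $\sigma_\ell^2=\E|X_1/b_\infty|^{2\ell}/\E|X_1/b_\infty|^4$. A \emph{loop} is a piecewise $C^1$ closed curve in $\C\setminus\{0\}$ with nonzero winding number about $0$.

\begin{theorem}[Description of the limit]\label{thm:description}
In cases \textup{(i)} and \textup{(ii)} we have $\nu=\frac1{2\pi}\Delta V$ in the sense of distributions, where
\begin{equation}\label{eq:V}
 V(z)=\inf_{\text{loops }\Gamma\subset\Omega}\ \max_{v\in\Gamma}\big\{\Lambda_*(v)+\Re G(v)+\Re(zv)-\log|v|\big\}.
\end{equation}
In particular, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For \textup{(E1)} with $\theta=0$, the measure $\nu$ is rotationally invariant with radial quantile function $u(1-u)^{-1/\alpha}$. This is the scaling limit of \eqref{eq:HK}.
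\item For \textup{(E2)} with $\theta=0$, the measure $\nu$ lives on a star with $d$ arms. It is the law of a uniformly chosen $d$-th root of $Y\,\E X_1^d$, where $Y\ge0$ has the Fuss--Catalan moments $\E Y^j=\frac1{(d-1)j+1}\binom{dj}{j}$.
\item For $\alpha=\infty$, the measure $\nu$ has compact support. Near infinity its Cauchy transform $\mathcal C(z)=\int(z-w)^{-1}d\nu(w)$ satisfies
\[ z=\frac1{\mathcal C(z)}+\sum_{\ell\ge2}\theta\sigma_\ell\, g_\ell\,\mathcal C(z)^{\ell-1}. \]
In other words, the moments $\int w^\ell d\nu(w)$ have the independent Gaussian free cumulants $\theta\sigma_\ell g_\ell$.
\end{enumerate}
\end{theorem}

Our last theorem concerns a fixed number of roots.

\begin{theorem}[Finitely many roots]\label{thm:fixed}
Let $\mu_0\neq\delta_0$ be rotationally invariant, and let $m_n=m\ge2$ be fixed.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $M(r)=\E\min(|X_1|,r)^4$ is slowly varying at infinity, as it is when $\E|X_1|^4<\infty$. Let $s_n>0$ solve $s_n^4=nM(s_n)$. Then the multiset $\{\frac n{s_n}(W_{n,j}-\overline X_n)\}$ converges in distribution to $\sqrt g$ times the roots of the Hermite polynomial $e^{-\partial_z^2/2}z^m$.
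\item Suppose that \textup{(E1)} holds with $\alpha<4$, and let $s_n=b(1/n)$. Then the same multiset converges in distribution to the roots of
\[ \exp\Big(-\sum_{\ell=2}^m\frac{S_\ell}{\ell}\partial_z^\ell\Big)z^m,\qquad S_\ell=\sum_{j\ge1}\tau_j^{-\ell/\alpha}U_j^\ell. \]
Here $\tau_1<\tau_2<\cdots$ is a unit rate Poisson process on $(0,\infty)$, and the $U_j$ are i.i.d., uniform on the unit circle and independent of it.
\end{enumerate}
\end{theorem}

Parts (a) and (b) together cover all of (E1). The source of the transition can be seen in the identity
\[ \frac1{m_n(m_n-1)}\sum_{j=1}^{m_n}(W_{n,j}-\overline X_n)^2=\frac1{n(n-1)}\sum_{j=1}^n(X_j-\overline X_n)^2. \]
For a bounded rotationally invariant law, the sum on the right is sampling noise of size $\sqrt n$. Differentiation preserves the two sides while the cloud of roots shrinks, so the noise eventually determines the shape of the cloud.

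We turn to examples. If $\mu_0$ is uniform on the unit circle or the unit disk, then $\theta_n\asymp\sqrt n/m_n$. For $m_n\gg\sqrt n$ the roots fill a disk of radius $m_n/n$, with uniformly distributed moduli. For $m_n\ll\sqrt n$ they concentrate on a segment of uniformly random direction and of length of order $m_n^{1/2}n^{-3/4}$. For the circle and $m_n\sim c\sqrt n$, the free cumulants of the limit are the i.i.d.\ variables $g_\ell/c$, $\ell\geq2$. Other thresholds follow from \eqref{eq:theta}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
law of the roots & critical order of $m_n$\\ \hline
bounded and rotationally invariant & $\sqrt n$\\
standard complex Gaussian & $\sqrt n/\log n$\\
rotationally invariant, $\Prob(|X_1|>r)\sim r^{-\alpha}$, $\alpha>4$ & $n^{(\alpha-4)/(2\alpha-4)}$\\
uniform on the $d$-th roots of unity, $d\ge5$ & $n^{(d-4)/(2d-4)}$
\end{tabular}
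\end{center}
Taking $d=2$ in (E2) gives a central limit theorem with no transition. If $\mu_0$ has finite variance and $\sigma^2=\E(X_1-\E X_1)^2\ne0$, then the points $\sqrt{n/m_n}\,(W_{n,j}-\overline X_n)$ follow the semicircle law on $[-2\sigma,2\sigma]\subset\C$ in the whole range $1\ll m_n\ll n$.

Some laws remain outside our results. Examples are heavy tails concentrated along rays, and bounded laws that are not rotationally invariant although all their moments $\E X_1^\ell$, $\ell\geq1$, vanish.

\subsection{Background and related results}

Pemantle and Rivin \cite{PR} conjectured, and Kabluchko \cite{Kab} proved, that one differentiation does not change the limiting root distribution of $p_n$. After work of Michelen and Vu \cite{MV} and of Angst, Nguyen and Poly \cite{ANP}, Zhu \cite{Zhu} extended this to all $k_n=o(n)$. The rotationally invariant evolution for $k_n\sim tn$ was predicted in \cite{OS,HK} and established in \cite{OR,Jal}. These results do not reach $m_n=o(n)$. The method of \cite{OR}, for instance, determines $\log|p_n^{(k_n)}|$ up to $o(n)$, whereas the last roots are only visible at precision $o(m_n)$.

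For real roots and fixed $m_n$, Hoskins and Steinerberger \cite{HS} found the Hermite limit. Arizmendi, Campbell and Fujie \cite{ACF} extended their work, and Campbell \cite{Cam} related high derivatives of real-rooted polynomials to Appell polynomials and free infinite divisibility. Theorem \ref{thm:fixed} is a complex counterpart of these results, and its proof is a similar computation with finitely many coefficients. Theorems \ref{thm:main} and \ref{thm:description} need other methods, since the moments $\int w^\ell d\nu$ do not determine a measure in the plane.

For polynomials with independent \emph{coefficients}, Feng and Yao \cite{FY} studied $k_n/n\to1$ in particular models. Campbell, O'Rourke and Renfrew \cite{COR} obtained radial laws of the form in Theorem \ref{thm:description}(a) by letting first $n\to\infty$ and then $t\uparrow1$. Theorem \ref{thm:main} shows exactly when, for independent roots, the joint limit agrees with this iterated one. We are not aware of earlier work on phases (ii) and (iii).

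\subsection{Overview}

We write $p_n^{(k_n)}$ as a contour integral of the reversed polynomial, suitably rescaled. The logarithm of the modulus of the reversed polynomial, divided by $m_n$, converges to $\Lambda_*+\Re G$. Cauchy's estimate then gives \eqref{eq:V} as an upper bound. As in \cite{OR}, the difficulty is the lower bound. Here the limit is not radial, so circular contours no longer suffice.

We show that for almost every $z$ an optimal loop crosses a single non-degenerate saddle. This uses the deformation argument of the mountain pass theorem \cite{AR}; for related selections of saddles see \cite{PW,BHS,HJK}. The integrand may have many zeros near the saddle, so the usual saddle point method does not apply. We exclude cancellation with Plancherel's theorem, in the spirit of Sj\"ostrand's Fourier inversion along good contours \cite{Sj}. When $\alpha=\infty$ the optimal loop may press against $\partial\D$. We then move the saddle inside by using the random arguments of the $m_n$ largest roots and an anti-concentration lemma from \cite{OR}.

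Section \ref{sec:prelim} collects the tools and proves Proposition \ref{prop:examples}. Section \ref{sec:proof} proves Theorems \ref{thm:main} and \ref{thm:description}, and Section \ref{sec:fixed} proves Theorem \ref{thm:fixed}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We abbreviate $m=m_n$, $k=k_n$ and $\eps=m/n$, and we write $L[f]=\frac1m\log|f|$. The symbol $\partial$ is the Wirtinger derivative, and $x_+=\max(x,0)$. Constants $C$ may change from line to line and do not depend on $n$.

\subsection{Subharmonic functions}
We use two standard facts \cite[Theorem 4.1.9]{Hor} about subharmonic functions $u_n$ on a domain. If they are locally uniformly bounded above, then either $u_n\to-\infty$ locally uniformly, or a subsequence converges in $\Lloc$ to a subharmonic function. If $u_n\to u$ in $\Lloc$ and $u$ is continuous, then $u_n\le u+o(1)$ locally uniformly (Hartogs' lemma). We also note that convergence in $\Lloc$ is unaffected by the substitution $v\mapsto v/(1+a_nv)$ when $a_n\to0$.

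For an integer $d\ge0$ and $x\in\C$, let $\psi_d(x)$ be the function
\[ v\mapsto\log|1-vx|+\Re\sum_{\ell=1}^d\frac{(vx)^\ell}{\ell}. \]
Let $K\subset\C$ be compact. By Taylor expansion and local square integrability of the logarithm, $\psi_d$ is a continuous map into $L^2(K)$, and
\begin{equation}\label{eq:psi}
 \|\psi_d(x)\|_{L^2(K)}\le\begin{cases}C|x|^{d+1},&|x|\le1,\\ C(|x|^d+\log|x|),&|x|>1.\end{cases}
\end{equation}
In particular, $\|\psi_0(x)\|_{L^2(K)}\le C\log(1+|x|)$.

\subsection{The derivative as a coefficient}
For a polynomial $h$ of degree at most $n$ and for $a\in\C$, define
\[ T_nh(z)=[v^m]\,h(v)(1-\eps zv)^{-k-1},\qquad h^a(v)=(1+av)^nh\Big(\frac v{1+av}\Big), \]
where $[v^m]$ extracts a Taylor coefficient. If $h=\sum_j h_jv^j$ and $P(y)=y^nh(1/y)$, then
\begin{equation}\label{eq:T}
 T_nh(z)=\sum_{j=0}^mh_{m-j}\binom{k+j}{j}(\eps z)^j=\frac1{k!}P^{(k)}(\eps z).
\end{equation}
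Replacing $h$ by $h^a$ replaces $P(y)$ by $P(y+a)$. Therefore
\begin{equation}\label{eq:shift}
 T_nh^a(z)=T_nh(z+a/\eps).
\end{equation}

\subsection{Laws with an index}
Every law with an index satisfies
\begin{equation}\label{eq:tail0}
 \Prob(|X_1|>b(s))=O(s)\qquad(s\downarrow0).
\end{equation}
This is clear if $b(s)=Q_0(1-s)$. In general, $s^{-1}\Prob(|X_1|>b(s))$ is the Riesz mass in $\D$ of the left side of \eqref{eq:index}, which is bounded because that function converges in $\Lloc(\C)$.

\begin{lemma}\label{lem:tails}
If $b$ is regularly varying with exponent $-1/\alpha$ and \eqref{eq:tail0} holds, then $\xi=X_1/b(s)$ satisfies
\[ \E[|\xi|^\beta;|\xi|>1]=O(s)\quad(0\le\beta<\alpha),\qquad \E\min(|\xi|,1)^\beta=O(s)\quad(\beta>\alpha). \]
\end{lemma}
\begin{proof}
Choose $\gamma$ strictly between $\beta$ and $\alpha$. Let $x\ge1$ if $\gamma<\alpha$, and $0<x\le1$ if $\gamma>\alpha$. Potter's bound \cite[Theorem 1.5.6]{BGT} gives $s_0>0$ such that $b(sx^{-\gamma})\le2x\,b(s)$ whenever $s$ and $sx^{-\gamma}$ are at most $s_0$. By \eqref{eq:tail0}, $\Prob(|\xi|>2x)\le Csx^{-\gamma}$. This inequality is trivial when $sx^{-\gamma}>s_0$. Integrating it against $x^{\beta-1}dx$ proves both claims.
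\end{proof}

For $\alpha<4$ the lemma gives $\theta_n^2=O(1/m)$, which is the last assertion of Theorem \ref{thm:main}(i).

\begin{proof}[Proof of Proposition \ref{prop:examples}]
For (E1), Jensen's formula gives
\[ s^{-1}\Lambda(v/b(s))=\int_0^{1/s}\Big(\log\frac{|v|\,b(xs)}{b(s)}\Big)_+dx. \]
Let $v$ range over a compact subset of $\Omega$. Since $b$ is monotone, the integrand vanishes outside a fixed bounded interval for small $s$. On that interval Potter's bound allows dominated convergence. The limit is $\int_0^\infty(\log(|v|x^{-1/\alpha}))_+dx=\Lambda_*(v)$, uniformly in $v$.

For (E2), we have $s^{-1}\Lambda(s^{1/d}\,\cdot)-\Lambda_*=s^{-1}\E\psi_d(s^{1/d}X_1)$. By \eqref{eq:psi}, its $L^2(K)$ norm is at most $C\,\E[|X_1|^d\min(s^{1/d}|X_1|,1)]$, which tends to $0$.

For (E3), take $b(s)=Q_0(1-s)$ and $d=\lfloor\alpha\rfloor$. The measures $\Pi_s=s^{-1}\Prob(X_1/b(s)\in\cdot)$ converge vaguely on $\C\setminus\{0\}$ to a measure $\Pi$ whose density is $|x|^{-\alpha-2}$ times a positive continuous function of $\arg x$. The left side of \eqref{eq:index} equals $\int\psi_d\,d\Pi_s$. Since $d<\alpha<d+1$, Lemma \ref{lem:tails} and \eqref{eq:psi} give uniform integrability at $0$ and at $\infty$. So the limit exists and equals $\int\psi_d\,d\Pi=|v|^\alpha h(\arg v)$ for some $h$. Its Riesz measure is the image of $\Pi$ under $x\mapsto1/x$, so $h''+\alpha^2h$ is positive and continuous. Hence $h$ is $C^2$. Its zeros are isolated because $h''>0$ at each of them.
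\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:description}}\label{sec:proof}

\subsection{Reduction to three lemmas}
Let $\lambda=1$ if $\theta<\infty$ and $\lambda=\theta_n^{-1/2}$ if $\theta=\infty$. Put
\begin{equation}\label{eq:fn}
 \xi_j=\frac{X_j}{b_n},\qquad a=\frac{c_n}{b_n},\qquad F_n(v)=\prod_{j=1}^n(1-v\xi_j),\qquad f_n(v)=F_n^a(\lambda v).
\end{equation}
Then $f_n(v)=\prod_j(1-\lambda v(\xi_j-a))$, and by \eqref{eq:T} the roots of $T_nf_n$ are the points $\lambda Z_{n,j}$. The first two lemmas contain all the probability in the proof.

\begin{lemma}\label{lem:potential}
We have $a\to0$ in probability. If $\theta<\infty$, then $L[f_n]$ converges in distribution in $\Lloc(\Omega)$ to $\Lambda_*+\Re G$. If $\theta=\infty$, it converges in distribution in $\Lloc(\C)$ to $-\Re(gv^2)/2$.
\end{lemma}

\begin{lemma}\label{lem:wall}
Let $\alpha=\infty$ and $\theta<\infty$. There are random polynomials $h_{n,0},\ldots,h_{n,m}$ of degree at most $n$ such that, for all compact $K\subset\D$ and $K'\subset\C$, both
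\[ \max_l\Big\|L[h_{n,l}]-L[f_n]-\frac lm\log|v|\Big\|_{L^1(K)}\quad\text{and}\quad\max_l\big\|(L[T_nh_{n,l}]-L[T_nf_n])_+\big\|_{L^1(K')} \]
tend to $0$ in probability.
\end{lemma}

The third lemma is deterministic. For a function $H$ on $\Omega\setminus\{0\}$, put
\[ \Phi_z(v)=H(v)+\Re(zv)-\log|v|,\qquad V_H(z)=\inf_{\text{loops }\Gamma\subset\Omega}\max_\Gamma\Phi_z. \]
A function $\Phi$ satisfies the \emph{Palais--Smale condition} (PS) if there is no sequence $v_j\to\infty$ along which $\Phi$ is bounded and $\nabla\Phi\to0$.

\begin{lemma}\label{lem:det}
Let $m\to\infty$ and $m/n\to0$. Let $f_n$ be any polynomials of degree at most $n$ with $f_n(0)=1$ and $L[f_n]\to H$ in $\Lloc(\Omega)$, where $H$ is continuous on $\Omega$ and $C^2$ away from $0$. Assume one of the following.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\Omega=\C$, and $\Phi_z$ satisfies \textup{(PS)} for almost every $z$.
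\item $\Omega=\D$, and for each $s\in[0,1)$ there are polynomials $h_n$ of degree at most $n$ with $L[h_n]\to H+s\log|v|$ in $\Lloc(\D)$ and $(L[T_nh_n]-L[T_nf_n])_+\to0$ in $\Lloc(\C)$.
\end{enumerate}
Then $L[T_nf_n]\to V_H$ in $\Lloc(\C)$, and the empirical root measure of $T_nf_n$ converges weakly to the probability measure $\nu_H=\frac1{2\pi}\Delta V_H$.

If moreover $H$ is $C^2$ near $0$ and $\nabla H(0)=0$, then near infinity the Cauchy transform of $\nu_H$ has a continuous version $\mathcal C$ with
\begin{equation}\label{eq:cauchy}
 z\,\mathcal C(z)\to1\quad(z\to\infty),\qquad z=\frac1{\mathcal C(z)}-2\partial H(\mathcal C(z)).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:description}]
By Skorokhod's representation theorem, we may realize the samples of different sizes on one probability space so that the convergences in Lemmas \ref{lem:potential} and \ref{lem:wall} hold almost surely. Let $H$ be the limit of $L[f_n]$. If $\alpha=\infty$ and $\theta<\infty$, then (B) holds with $h_n=h_{n,\lfloor sm\rfloor}$.

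In all other cases we verify (A). Here $H=H_0+\Re(\kappa v^2)$, where $H_0$ is homogeneous of some degree $\beta$ and has finitely many zeros on the unit circle. Either $\kappa=0$, or else $\beta\ge4$, $H_0$ is deterministic and $\kappa$ is a non-degenerate complex Gaussian. (If $\theta=\infty$, we take $H_0=H$, $\beta=2$ and $\kappa=0$.) Suppose that (PS) fails along $v_j$, with $v_j/|v_j|\to\omega$. If $\beta<1$, then $z=0$. If $\beta=1$, then $z=-2\partial H_0(\omega)$, so $z$ lies on a fixed $C^1$ curve. If $\beta>1$, dividing $\Phi_z(v_j)$ by $|v_j|^\beta$ shows that $H_0(\omega)=0$, which leaves finitely many $\omega$. Euler's identity gives
\[ v\cdot\nabla\Phi_z-\beta\Phi_z=(2-\beta)\Re(\kappa v^2)+(1-\beta)\Re(zv)+\beta\log|v|-1, \]
and the left side is $o(|v_j|)$ at $v_j$. For Gaussian $\kappa$ this forces $\Re(\kappa\omega^2)=0$, an event of probability zero. For $\kappa=0$ it forces $\Re(z\omega)=0$, which confines $z$ to finitely many lines. So (A) holds almost surely.

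Lemma \ref{lem:det} now gives convergence in all three phases, together with \eqref{eq:V}. It remains to identify the limits.

For (a), let $r=|z|>0$. Circles give $V(z)\le\inf_\rho\{\Lambda_*(\rho)+r\rho-\log\rho\}$, where $\rho$ runs over the positive numbers in $\Omega$. Equality holds because every loop meets the ray on which $zv>0$. The optimal $\rho$ solves $\rho^\alpha+r\rho=1$ if $\alpha<\infty$, and equals $\min(1,1/r)$ if $\alpha=\infty$. The $\nu$-mass of the disk of radius $r$ is $u=rV'(r)=r\rho$. Hence $r=u(1-u)^{-1/\alpha}$ for $0<u<1$.

For (b) and for phase (iii), we have $H=-\Re(\kappa v^d)/d$ with $\kappa\ne0$. By scaling we may take $\kappa=1$. Apply Lemma \ref{lem:det} to $(1-\frac{m}{dN}v^d)^N$, where $N=\lfloor n/d\rfloor$; these polynomials have the same limit $H$. The corresponding $P$ in \eqref{eq:T} has the form $y^jq(y^d)$, where all roots of $q$ are positive. By Rolle's theorem, differentiation preserves this form. So $\nu_H$ is supported on $\{z:z^d\ge0\}$ and is invariant under rotation by $2\pi/d$. By \eqref{eq:cauchy}, $z\mathcal C=1+\mathcal C^d$ near infinity. Thus $\mathcal C$ is holomorphic there, $\nu_H$ has compact support, and $z\mathcal C$ is the Fuss--Catalan generating function in the variable $z^{-d}$. This proves (b). The case $d=2$, $\kappa=g$ proves (iii).

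Part (c) follows in the same way from \eqref{eq:cauchy}, since $2\partial H=G'$. Finally, in phase (ii) we have $\alpha\ge4$, so $H$ is $C^2$ near $0$ and $2\partial H(v)=-\theta g_2v+o(|v|)$. Then \eqref{eq:cauchy} gives
\[ z\,\mathcal C(z)=1+\theta g_2z^{-2}+o(|z|^{-2}). \]
So $\nu$ determines $g_2$, and its distribution has no atoms. For a rotationally invariant measure, $z\mathcal C(z)$ depends only on $|z|$. This is impossible when $g_2\ne0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:det}}
Let $\Phi$ be a $C^2$ function. A loop $\Gamma$ is \emph{good} for $\Phi$, with \emph{pass} $v_*$, if the following hold:
\begin{itemize}
\item $\Gamma$ visits $v_*$ exactly once, and does so along a straight segment centered at $v_*$;
\item $\nabla\Phi(v_*)=0$, and the second derivative of $\Phi$ at $v_*$ along the segment is negative;
\item $\Phi<\Phi(v_*)$ on the rest of $\Gamma$.
\end{itemize}

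\begin{lemma}[Existence of good loops]\label{lem:morse}
Let $D=\{0<|v|<\rho\}$ with $\rho\le\infty$. Let $\Psi\in C^2(D)$ be subharmonic and tend to $+\infty$ at every finite boundary point of $D$. Put $\Psi_z=\Psi+\Re(zv)$ and $c(z)=\inf_{\Gamma\subset D}\max_\Gamma\Psi_z$, the infimum being over loops. For almost every $z$ such that $c(z)>-\infty$ and $\Psi_z$ satisfies \textup{(PS)}, there is a good loop for $\Psi_z$ whose pass satisfies $\Psi_z(v_*)=c(z)$.
\end{lemma}
\begin{proof}
The critical points of $\Psi_z$ are the preimages of $z$ under the $C^1$ map $-2\partial\Psi$. By Sard's theorem, they are all non-degenerate for almost every $z$. The non-degenerate ones are given by countably many local $C^1$ inverses $v_j(z)$. The critical values $\phi_j(z)=\Psi_z(v_j(z))$ satisfy $2\partial\phi_j=v_j$. By the implicit function theorem, each set $\{\phi_j=\phi_l,\ v_j\ne v_l\}$ is null. So for almost every $z$, distinct critical points also have distinct values. Fix such a $z$ satisfying the hypotheses, and write $\Phi=\Psi_z$, $c=c(z)$ and $\Sigma=\{\Phi<c\}$. By the definition of $c$, every closed curve in $\Sigma$ has winding number zero.

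The set $\{|\Phi-c|\le1\}$ is closed in $\C$, and by (PS) it contains only finitely many critical points. So for small $\eta>0$, the set $A=\{|\Phi-c|\le\eta\}$ contains no critical point, except possibly a single point $v_*$ with $\Phi(v_*)=c$. If $v_*$ exists, take coordinates $(x,y)$ centered at $v_*$ along the eigenvectors of the Hessian, and let $B_\delta=\{|x|,|y|\le\delta\}\subset D$ with $\delta$ small. Otherwise let all the boxes $B_\delta$ be empty. By (PS) and compactness, $|\nabla\Phi|\ge\gamma>0$ on $A\setminus B_{\delta/4}$.

Take a loop on which $\Phi<c+\min(\eta,\gamma\delta/4)$. Move it for time $\delta/4$ along the field $-\chi\nabla\Phi/|\nabla\Phi|$. Here $0\le\chi\le1$ is a smooth cutoff, equal to $1$ on $A\setminus B_{\delta/4}$ and supported in the set of non-critical points of $D$. Every trajectory either enters $\Sigma$ and stays there, or meets $B_{\delta/4}$ and ends in $B_{\delta/2}$. We obtain a loop $\Gamma_0\subset\Sigma\cup B_{\delta/2}$. In particular, $v_*$ exists.

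If $v_*$ were a local minimum, $\Sigma$ would miss $B_\delta$. Then $\Gamma_0$ would lie in $\Sigma$ or in $B_{\delta/2}$, and neither set contains a loop. The Hessian is not negative definite, since $\Phi$ is subharmonic. So we may assume that $\Phi_{xx}<0<\Phi_{yy}$ on $B_\delta$. Then $\Phi(0,y)\ge c$, and $\Phi(x,0)<c$ for $x\ne0$. Let $I$ be the segment from $e_-=(-\delta,0)$ to $e_+=(\delta,0)$. By convexity in $y$, each point of $\Sigma\cap B_\delta$ can be joined to $e_-$ or $e_+$ within $\Sigma\cap B_\delta$, by moving first vertically and then horizontally.

Cut $\Gamma_0$ into finitely many arcs with endpoints in $\Sigma\cap B_\delta$, each contained in $\Sigma$ or in $B_\delta$. Since $B_\delta$ is convex, $\Gamma_0$ is homotopic to a concatenation of copies of $\pm I$ and of paths in $\Sigma$ with endpoints in $\{e_-,e_+\}$. If no path in $\Sigma$ joined $e_+$ to $e_-$, this concatenation would have winding number zero. So there is such a path, which we may take polygonal. Together with $I$ it forms a closed curve $\Gamma$. The winding number of $\Gamma_0$ is an integer multiple of that of $\Gamma$. Hence $\Gamma$ is a loop, and it is good.
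\end{proof}

\begin{lemma}[No cancellation at a pass]\label{lem:plancherel}
Let $\varphi_n$ be holomorphic on a domain $D$, with $L[\varphi_n]\to\Phi\in C^2(D)$ in $\Lloc(D)$. Let $\Gamma\subset D$ be good for $\Phi$ with pass $v_*$. Then for every $r>0$,
\[ \liminf_{n\to\infty}\frac1m\log\max_{|\zeta|\le r}\Big|\int_\Gamma\varphi_n(v)e^{m\zeta(v-v_*)}\,dv\Big|\ge\Phi(v_*). \]
\end{lemma}
\begin{proof}
The winding number plays no role here. After a rigid motion and multiplication of $\varphi_n$ by constants, we may assume that $v_*=0$, $\Phi(0)=0$, and the segment is real. By Taylor's formula there are $a_1,a_2,\delta>0$ such that the segment contains $[-\delta,\delta]$ and
\[ \Phi(x+iy)\le-a_1x^2+a_2y^2\qquad(|x|,|y|\le\delta). \]
Hartogs' lemma gives $|\varphi_n|\le e^{m(\Phi+o(1))}$ locally uniformly. For $t\in\R$ let
\[ I_n(t)=\int_{-\delta}^\delta\varphi_n(x)e^{imtx}\,dx. \]

Suppose that the claim fails, and pass to a subsequence along which the maximum is exponentially small in $m$. Decrease $r$ so that the part of $\Gamma$ outside $(-\delta,\delta)$ contributes an exponentially small amount for all $|\zeta|\le r$. Then $I_n(t)$ is exponentially small, uniformly for $|t|\le r$.

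Choose $y_0\in(0,\delta)$ with $a_2y_0\le r/4$ and $a_2y_0^2\le a_1\delta^2/2$. For $|t|>r$, replace $[-\delta,\delta]$ by the other three sides of the rectangle that reaches height $y_0\operatorname{sgn}t$. For large $n$ this gives
\[ |I_n(t)|\le2\delta e^{-m|t|y_0/2}+\frac{2}{m|t|}e^{-ma_1\delta^2/4}\qquad(|t|>r). \]
By Plancherel's theorem, there is $c>0$ such that, for large $n$,
\[ \int_{-\delta}^\delta|\varphi_n|^2\,dx=\frac m{2\pi}\int_\R|I_n(t)|^2\,dt\le e^{-2cm}. \]

Let $v$ lie in the open upper half-disk of radius $\delta$, and let $\omega(v)$ be the harmonic measure of the diameter. On the diameter, harmonic measure has a bounded density, locally uniformly in $v$. Subharmonicity of $\log|\varphi_n|$ and concavity of the logarithm therefore give
\[ L[\varphi_n](v)\le-c\,\omega(v)+a_2\delta^2(1-\omega(v))+o(1), \]
locally uniformly. So $\Phi\le-c\omega+a_2\delta^2(1-\omega)$ on the half-disk. Letting $v\to0$ yields $\Phi(0)\le-c$, a contradiction.
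\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:det}]
\emph{Step 1: upper bound and compactness.} We have $L[(1-\eps zv)^{-k-1}]\to\Re(zv)$ locally uniformly in $(z,v)$. For each loop $\Gamma\subset\Omega$, Cauchy's formula and Hartogs' lemma give
\[ L[T_nf_n](z)\le\max_\Gamma\Phi_z+o(1), \]
locally uniformly in $z$. The polynomial $T_nf_n$ has degree $m$ and leading coefficient $\binom nm\eps^m=e^{m+o(m)}$. By Jensen's formula, the mean of $L[T_nf_n]$ over $|z|=R$ is at least $1+\log R+o(1)$. The sequence is therefore precompact in $\Lloc(\C)$.

Let $V_*$ be a subharmonic subsequential limit. We work along that subsequence. Since $\max_\Gamma\Phi_z$ is continuous in $z$, we have $V_*\le V_H$ everywhere. In particular, $V_H$ is finite almost everywhere. The measure $\frac1{2\pi}\Delta V_*$ is the vague limit of the root measures, so its mass is at most $1$. The circular means of $V_*$ are at least $1+\log R$, so the mass equals $1$ and the convergence is weak. For the first assertion of the lemma, it remains to show that $V_*\ge V_H$ almost everywhere.

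\emph{Step 2: the lower bound from a good loop.} Let $s\geq 0$, and let $h_n$ be polynomials of degree at most $n$ with $L[h_n]\to H+s\log|v|$ and $(L[T_nh_n]-L[T_nf_n])_+\to0$ in $\Lloc$. The choice $s=0$, $h_n=f_n$ is always available. We claim that if $\Phi=\Phi_z+s\log|v|$ has a good loop $\Gamma\subset\Omega$ with pass $v_*$, then
\begin{equation}\label{eq:lower}
 V_*(z)\ge\Phi(v_*).
\end{equation}

Write $h_n^{\eps z}(v)=\sum_jA_jv^j$ and $\varphi_n(v)=h_n^{\eps z}(v)v^{-m-1}$. Then $L[\varphi_n]\to\Phi$ in $\Lloc(\Omega\setminus\{0\})$. Let $M_n=\max_{|\zeta|\le4r}|T_nh_n(z+\zeta)|$. By \eqref{eq:T} and \eqref{eq:shift}, the $j$-th Taylor coefficient of $T_nh_n$ at $z$ is $A_{m-j}\binom{k+j}j\eps^j$. Also $\binom{k+j}j\eps^j\ge(m/2)^j/j!$ for large $n$. Cauchy's inequality gives $|A_{m-j}|(2mr)^j/j!\le M_n$. Hence, for $|\zeta|\le r$,
\[ \Big|\int_\Gamma\varphi_n(v)e^{m\zeta v}\,dv\Big|\le C\sum_{j=0}^m|A_{m-j}|\frac{(mr)^j}{j!}\le2CM_n. \]
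Lemma \ref{lem:plancherel} now shows that $\liminf\frac1m\log M_n\ge\Phi(v_*)-r|v_*|$. On the other hand, the sub-mean inequality for $L[T_nh_n]$ on disks of radius $r$ gives
\[ \limsup\frac1m\log M_n\le\max_{|\zeta|\le5r}V_*(z+\zeta). \]
Letting $r\downarrow0$ and using the upper semicontinuity of $V_*$ proves \eqref{eq:lower}.

\emph{Step 3: case (A).} Apply Lemma \ref{lem:morse} to $\Psi=H-\log|v|$, and then \eqref{eq:lower} with $s=0$. This gives $V_*\ge V_H$ almost everywhere.

\emph{Step 4: case (B).} Fix $\rho\in(0,1)$. Let $N$ be a smooth, convex, non-decreasing function on $(-\infty,\log\rho)$ that vanishes on $(-\infty,2\log\rho]$ and tends to $\infty$ at $\log\rho$. Apply Lemma \ref{lem:morse} to
\[ \Psi=H+N(\log|v|)-\log|v|\quad\text{on }\{0<|v|<\rho\}, \]
where (PS) is vacuous. For almost every $z$ we get a good loop $\Gamma$ for $\Psi_z$ with $\Psi_z(v_*)=c(z)\ge V_H(z)$.

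Let $x\mapsto q+sx$ be the tangent line to $N$ at $\log|v_*|$, so that $s\ge0$. Put $\Phi=\Phi_z+s\log|v|$. Then $\Phi+q\le\Psi_z$, with equality at $v_*$. It follows that $\Gamma$ is also good for $\Phi$. If $s\ge1$, the entire functions $\varphi_n=f_n(v)e^{mzv}v^{\lceil(s-1)m\rceil}$ would satisfy $L[\varphi_n]\to\Phi$, while all the integrals in Lemma \ref{lem:plancherel} vanish. So $s<1$. Evaluating the tangent line at $2\log\rho$ gives $q\le-2\log\rho$. By (B) and \eqref{eq:lower},
\[ V_*(z)\ge c(z)-q\ge V_H(z)+2\log\rho. \]
Letting $\rho\uparrow1$ along a sequence gives $V_*\ge V_H$ almost everywhere.

\emph{Step 5: the Cauchy transform.} For large $|z|$, the map $v\mapsto1/(z+2\partial H(v))$ is a contraction of $\{|v|\le2/|z|\}$. Its fixed point $\mathcal C(z)$ is a $C^1$ function of $z$, satisfies \eqref{eq:cauchy}, and is a critical point of $\Phi_z$. As $z\to\infty$, the function $t\mapsto\Phi_z(\mathcal C(z)e^{it})$ converges to $\cos t$ in $C^2$, up to an additive constant. It is critical at $t=0$, so for large $|z|$ this is its unique maximum, and the maximum is non-degenerate.

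Replace the arc of length $2\delta$ around $\mathcal C(z)$ by the tangent segment and two connecting segments of length $O(\delta^2)$. By Taylor's formula, the result is a good loop when $\delta$ is small. Steps 1 and 2 then give $V_H(z)=\Phi_z(\mathcal C(z))$, and so $2\partial V_H=\mathcal C$ near infinity. The difference between $2\partial V_H$ and the Cauchy transform of $\nu_H$ is entire, and its means over unit disks tend to zero at infinity. Hence it vanishes.
\end{proof}

\subsection{Proof of Lemma \ref{lem:potential}}
We return to the notation \eqref{eq:fn}. Let $\chi_j$ be the indicator of $\{|\xi_j|\le1\}$, write $\xi=\xi_1$ and $\chi=\chi_1$, and put
\[ Y_\ell=\frac1m\sum_{j=1}^n\big(\chi_j\xi_j^\ell-\E[\chi\xi^\ell]\big). \]
Note that $\theta_n^2=nm^{-2}\,\E\min(|\xi|,1)^4$, and that $\lambda^4\theta_n^2$ is bounded. We use Lemma \ref{lem:tails} with $s=\eps$.

\emph{Step 1: the mean.} By \eqref{eq:psi} and Lemma \ref{lem:tails}, $\eps^{-1}\E[(1-\chi)\psi_0(\xi)]$ is bounded in $\Lloc$. Subtracting it from $\eps^{-1}\Lambda(v/b_n)$, we find that the harmonic functions
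\begin{equation}\label{eq:harm}
 \eps^{-1}\E[\chi\log|1-v\xi|]=-\Re\sum_{\ell\ge1}\frac{\E[\chi\xi^\ell]}{\eps\ell}v^\ell
\end{equation}
are bounded in $\Lloc(\D)$, and hence locally uniformly in $\D$. Therefore
\begin{equation}\label{eq:moments}
 \E[\chi\xi^\ell]=O(\eps)\qquad\text{for each }\ell\ge1.
\end{equation}

The mean of $L[F_n](\lambda v)$ is $\eps^{-1}\Lambda(\lambda v/b_n)$. If $\theta<\infty$, it tends to $\Lambda_*$ by \eqref{eq:index}. If $\theta=\infty$, then $\lambda\to0$ and the mean tends to $0$ in $\Lloc(\C)$. Indeed, \eqref{eq:harm} evaluated at $\lambda v$ is $O(\lambda)$. The remaining part is bounded in $L^2(K)$ by $C\eps^{-1}\E[(1-\chi)\log(1+\lambda|\xi|)]=O(\lambda^\beta)$, for any $0<\beta<\min(\alpha,1)$.

\emph{Step 2: the centering.} We claim that $a/\eps-Y_1\to0$ in probability. If $\alpha\le1$, then $a=0$, and $\E|Y_1|^2=O(1/m)$ by Lemma \ref{lem:tails}. If $\alpha>1$, then \eqref{eq:moments} and Lemma \ref{lem:tails} give $\E X_1=O(\eps b(\eps))\to0$, so $\E X_1=0$. Hence
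\[ \frac a\eps-Y_1=\frac1m\sum_{j=1}^n\big((1-\chi_j)\xi_j-\E[(1-\chi)\xi]\big). \]
Fix $1<\beta<\min(\alpha,2)$. For independent centered variables $\eta_j$, the von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum\eta_j|^\beta\le C\sum\E|\eta_j|^\beta$. So the $\beta$-th moment of the last display is $O(m^{1-\beta})$, which proves the claim.

Since $\eps\,\E|Y_1|^2\le1/m$, it also follows that $|a|^2/\eps\to0$ in probability. In particular $a\to0$. With $w=v/(1+a\lambda v)$, we have
\[ \eps^{-1}\log|1+a\lambda v|=\Re(\lambda wa/\eps)+O(|a|^2/\eps) \]
locally uniformly. Thus
\begin{equation}\label{eq:center}
 L[f_n](v)=L[F_n](\lambda w)+\Re(\lambda Y_1w)+o(1)
\end{equation}
in probability, locally uniformly. It remains to find the limit of
\[ R_n(v)=L[F_n](\lambda v)-\E L[F_n](\lambda v)+\Re(\lambda Y_1v). \]

\emph{Step 3: fluctuations when $b_n\to\infty$ or $\theta=\infty$.} The function $R_n+\Re(\lambda^2Y_2v^2)/2$ is the centered version of
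\[ \frac1m\sum_{j=1}^n\big(\chi_j\psi_2(\lambda\xi_j)+(1-\chi_j)\psi_0(\lambda\xi_j)\big). \]
By independence, \eqref{eq:psi} and Lemma \ref{lem:tails}, its expected squared $L^2(K)$ norm is at most
\begin{equation}\label{eq:rem}
 C\lambda^6\,nm^{-2}\,\E[\chi|\xi|^6]+C/m.
\end{equation}
If $\theta=\infty$, the first term is at most $C\lambda^6\theta_n^2=C\lambda^2$. If $\theta<\infty$ and $\alpha<\infty$, then Lemma \ref{lem:tails} gives $\Prob(|\xi|>\eta)\leq C_\eta\eps$ for each $\eta>0$, so the first term is at most $C\eta^2\theta_n^2+C_\eta/m$. If $\theta<\infty$, $\alpha=\infty$ and $b_n\to\infty$, then $X_1$ has all moments by Lemma \ref{lem:tails}, and the first term is $O(\theta_n^2/b_n^2)$. In each case \eqref{eq:rem} tends to $0$.

The summands of $Y_2$ are bounded by $2/m$. By \eqref{eq:moments} and \eqref{eq:tail0},
\[ \E|Y_2|^2=\theta_n^2+O(1/m),\qquad \E Y_2^2=O(1/m). \]
By Lindeberg's theorem, $\lambda^2Y_2$ converges in distribution to $\theta g_2$ if $\theta<\infty$, and to $g$ if $\theta=\infty$. So $R_n$ converges to $\Re G$ or to $-\Re(gv^2)/2$, respectively.

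\emph{Step 4: fluctuations when $b_n\to b_\infty<\infty$ and $\theta<\infty$.} Now $\mu_0$ is rotationally invariant and $\Omega=\D$. As in \eqref{eq:rem}, the terms with $|\xi_j|>1$ contribute $O(1/m)$ to the mean square of $R_n$. The other terms contribute $-\Re\sum_{\ell\ge2}Y_\ell v^\ell/\ell$. Rotational invariance gives $\E Y_\ell Y_{\ell'}=0$ for all $\ell,\ell'$, and $\E Y_\ell\overline{Y_{\ell'}}=0$ for $\ell\ne\ell'$. Moreover, $\E|Y_\ell|^2\to\theta^2\sigma_\ell^2$. By Lindeberg's theorem, any finite number of the $Y_\ell$ converge jointly to the variables $\theta\sigma_\ell g_\ell$. Since $\E|Y_\ell|^2\le\theta_n^2$ for all $\ell\ge2$, the tails of the series are uniformly small on compact subsets of $\D$. So $R_n$ converges in distribution to $\Re G$.

Steps 1, 3 and 4, together with \eqref{eq:center}, prove the lemma. \qed

\subsection{Proof of Lemma \ref{lem:wall}}
We use the following estimate. It comes from Jensen's formula in each variable and the Efron--Stein inequality.

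\begin{lemma}[{\cite[Lemma 19]{OR}}]\label{lem:OR}
Let $U_1,\ldots,U_N$ be independent and uniform on the unit circle. Let $\mathcal P=\sum_{S\subset\{1,\ldots,N\}}a_S\prod_{j\in S}U_j$, with deterministic coefficients that are not all zero. Then $\E\log|\mathcal P|\ge\log\max_S|a_S|$ and $\Var\log|\mathcal P|\le CN$, for an absolute constant $C$.
\end{lemma}

Write $\xi_j=|\xi_j|U_j$ with independent uniform $U_j$, independent of the moduli. Let $J_l$ be the set of indices of the $l$ largest moduli, with ties broken by index, and let $J=J_m$. Define
\[ F_{n,l}(v)=v^l\prod_{j\notin J}(1-v\xi_j),\qquad h_{n,l}=F_{n,l}^a,\qquad 0\le l\le m. \]
With $w=v/(1+av)$, we have
\[ L[h_{n,l}](v)-L[f_n](v)=\frac lm\log|w|-\frac1m\sum_{j\in J}\log|1-w\xi_j|. \]
Given the moduli, $\frac1m\sum_{j\in J}\log|1-v\xi_j|$ has variance $O(1/m)$ and mean $\frac1m\sum_{j\in J}(\log|v\xi_j|)_+$. The expectation of this mean is at most $\eps^{-1}\Lambda(v/b_n)$, which tends to $0$ in $\Lloc(\D)$. Since $a\to0$, the first assertion follows.

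For the second, put $a'=\frac1n\sum_{j\notin J}\xi_j$. Condition on all the moduli and on the $U_j$ with $j\notin J$. This fixes $a'$. The map $h\mapsto T_nh^{a'}(z)$ is linear, so $T_nF_n^{a'}(z)$ has the form in Lemma \ref{lem:OR} in the $m$ variables $U_j$, $j\in J$. Its coefficient at $S=J_l$ has modulus
\[ |T_nF_{n,l}^{a'}(z)|\prod_{j\in J_l}|\xi_j|. \]
The coefficient with $l=0$ is nonzero for all but finitely many $z$. By Lemma \ref{lem:OR}, the conditional expectation of
\[ \max_l\Big(L[T_nF_{n,l}^{a'}](z)+\frac1m\sum_{j\in J_l}\log|\xi_j|-L[T_nF_n^{a'}](z)\Big)_+ \]
is at most $C/\sqrt m$ for almost every $z$.

Since $\Prob(|X_1|\ge b(2\eps))\ge2\eps$ and $m\to\infty$, with probability tending to one every $j\in J$ satisfies $|\xi_j|\ge b(2\eps)/b(\eps)=1-o(1)$. Integrating in $z$, we conclude that
\[ \max_l\big(L[T_nF_{n,l}^{a'}]-L[T_nF_n^{a'}]\big)_+\longrightarrow0 \]
in $\Lloc(\C)$, in probability. By \eqref{eq:shift}, replacing $a'$ by $a$ translates this function by $(a-a')/\eps=\frac1m\sum_{j\in J}\xi_j$. By Lemma \ref{lem:tails}, this translation is bounded in probability. The second assertion follows. \qed

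\section{Proof of Theorem \ref{thm:fixed}}\label{sec:fixed}

Put $y_j=X_j/s_n$ and $P_\ell=\sum_{j=1}^ny_j^\ell$. We first show that $(P_2,\ldots,P_m)$ converges in distribution to $(g,0,\ldots,0)$ in case (a), and to $(S_2,\ldots,S_m)$ in case (b). Fix $\eta>0$. By rotational invariance, the part of $P_\ell$ that comes from the terms with $|y_j|\le\eta$ is centered, with variance $n\E[|y_1|^{2\ell};|y_1|\le\eta]$.

In case (a), $s_n\to\infty$, and slow variation gives $\frac{15}{16}r^4\Prob(|X_1|>r)\le M(r)-M(r/2)=o(M(r))$. Hence, for every $\eta$,
\[ n\Prob(|y_1|>\eta)\to0,\qquad n\E[|y_1|^4;|y_1|\le\eta]\to1. \]
Lindeberg's theorem gives $P_2\to g$ in distribution. For $\ell\ge3$ the variance above is at most $\eta^{2\ell-4}+o(1)$, so $P_\ell\to0$ in probability.

In case (b), $n\Prob(|y_1|>x)\to x^{-\alpha}$ for all $x>0$. So the points $y_j$ with $|y_j|>\eta$ converge in distribution to the points $\tau_j^{-1/\alpha}U_j$ of modulus larger than $\eta$. For $\ell\ge2$, Karamata's theorem \cite[Section 1.6]{BGT} shows that the variance above tends to $\frac{\alpha}{2\ell-\alpha}\eta^{2\ell-\alpha}$. This is also the variance of the corresponding part of $S_\ell$. Letting $\eta\downarrow0$ proves the claim.

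In both cases, the terms with $|y_j|>\eta$ make a contribution to $P_1$ that is bounded in probability, and the others have variance at most $n\eta^2$. So $P_1/\sqrt n\to0$ in probability. By the binomial theorem, the centered power sums $\widetilde P_\ell=\sum_j(y_j-P_1/n)^\ell$ satisfy $\widetilde P_\ell-P_\ell\to0$ in probability for $2\le\ell\le m$.

Define $A_l$ by the identity of power series
\[ \sum_lA_lv^l=\prod_{j=1}^n\big(1-v(y_j-P_1/n)\big)=\exp\Big(-\sum_{\ell\ge2}\widetilde P_\ell\frac{v^\ell}\ell\Big). \]
By \eqref{eq:T}, the monic polynomial with roots $\frac n{s_n}(W_{n,j}-\overline X_n)$ is
\[ \sum_{l=0}^m\frac{n^l(n-l)!}{n!}A_l\,\partial_z^lz^m. \]
Each prefactor tends to $1$, and $A_0,\ldots,A_m$ are fixed polynomials in $\widetilde P_2,\ldots,\widetilde P_m$. So this polynomial converges in distribution to $e^{-g\partial_z^2/2}z^m$ in case (a), and to the stated polynomial in case (b). The roots of a monic polynomial depend continuously on its coefficients, which completes the proof. \qed

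\end{document}
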